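\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\Ccf}{\mathcal{C}^\infty_{\mathrm{cf}}}
\newcommand{\fl}{[[\lambda]]}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mr}{M_{\red}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ar}{\mathcal{A}_{\red}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
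\newcommand{\sr}{\mathbin{\star_{\red}}}
\newcommand{\br}{\mathbin{\bullet_{\red}}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}_\nu}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{{}^*\text{-}\mathsf{Mod}_{\cD}}

\title{Involutions and Imprimitivity for\\ Quantum Coisotropic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt and Waldmann equipped the quantum Marsden-Weinstein reduction of
a Hermitian star product with a $^*$-involution, an algebra-valued
inner product and a strong Morita equivalence bimodule. We remove the
group from this theory. Let $C$ be a closed coisotropic submanifold
with smooth leaf space $\Mr$, either in a symplectic manifold or,
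more generally, in a Poisson manifold such that the isotropy Lie
algebras of the conormal bundle are perfect. We prove that whenever a
Hermitian star product can be reduced along $C$ at all, a canonical
twist of the reduction carries all of these structures.

We then prove an imprimitivity theorem: Rieffel induction from the
reduced algebra is fully faithful, its image has an intrinsic
description, and its inverse is Dirac's passage to the solutions of
the constraints.

Three examples show that the hypotheses cannot be omitted. In
particular, a coisotropic submanifold of a symplectic manifold may be
quantizable as a module but not as a $^*$-representation. Moreover,
if $\dim C>\dim\Mr\ge2$, the inner product is never positive in the
purely algebraic sense, so that Rieffel induction of pre-Hilbert
modules needs a continuity assumption.
\end{abstract}

\noindent MSC Classification: 53D55 (primary), 53D20, 53D17, 16D90
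(secondary)

\tableofcontents

\section{Introduction}

In deformation quantization \cite{BFFLS} the observables of a quantum
system are the formal series $\A=\Ci(M)\fl$ on a Poisson manifold
$M$, multiplied by a star product $\star$. This is an associative
$\CC\fl$-bilinear product with unit $1$, given by bidifferential
operators, which deforms the pointwise product and satisfies
\begin{equation}
  f\star g-g\star f=\I\lambda\{f,g\}+O(\lambda^2).
\end{equation}
States and pre-Hilbert spaces enter the theory through a
$^*$-involution. We take $\star$ to be Hermitian, $\cc{f\star
g}=\cc g\star\cc f$, so that complex conjugation provides one.

A system with first class constraints is described by a coisotropic
submanifold $\iota:C\to M$. Its true phase space is the leaf space
$\Mr$ of $C$, which we suppose to be smooth. By a quantum reduction
we mean, with Bordemann \cite{Bo}, a star product $\sr$ on $\Mr$
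together with a deformation of $\Ci(C)$ into a bimodule over $\A$ and
$\Ar=(\Ci(\Mr)\fl,\sr)$. Much is known about the existence of such
bimodules. They were constructed for Marsden-Weinstein reduction by
Bordemann, Herbig and Waldmann \cite{BHW}, and the symplectic case
was settled in \cite{Bo} in terms of characteristic classes. For the
Poisson case we refer to Cattaneo and Felder \cite{CF} and to the
recent extension by Ait Mohamed and Mayrand \cite{AM}.

Less is known about involutions. The difficulty is that the
constraints generate only a left ideal of $\A$, which complex
conjugation does not preserve. Gutt and Waldmann \cite{GW} overcame
this for the zero level of a momentum map of a free and proper action
of a connected Lie group, with a strongly invariant star product.
They realized the bimodule as a GNS representation and obtained
involutions of $\Ar$ by taking adjoints. They also constructed an
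$\Ar$-valued inner product on the submodule $\E=\Ccf(C)\fl$ of
functions with compact support along the fibers, and showed that $\E$
is a strong Morita equivalence bimodule between $\Ar$ and the finite
rank operators. Later, Esposito, Kraft and Waldmann \cite{EKW}
derived the involution from the BRST complex for compact groups, and
Schmitt and Sch\"otz \cite{SS} reduced states on ordered
$^*$-algebras by commutative Lie algebras. All these constructions
depend on a momentum map. In \cite[Sect.~4.2]{GW} it is proposed to
look for such GNS representations on general coisotropic
submanifolds.

Our main result, Theorem~\ref{thm:main}, is that no symmetry is
needed. Suppose that the isotropy Lie algebras of the conormal Lie
algebroid of $C$ are perfect. They are even zero for every
coisotropic submanifold of a symplectic manifold, as well as in the
situation of \cite{GW}. Then \emph{if $\star$ has a quantum reduction
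along $C$, it has one with a Hermitian $\sr$ and an $\Ar$-valued
inner product for which $\A$ acts by a $^*$-representation}.
Moreover, every smooth positive density on $C$ deforms into a
positive functional whose GNS space is $\Ci_0(C)\fl$.

A given quantum reduction need not admit an inner product, and in
general it has to be changed. In Section~\ref{sec:twist} we construct
invariant scalar products locally on $C$ and continue them along the
leaves. The existence of the reduced algebra forces the monodromy of
this continuation to be central. It therefore has a canonical square
root, by which we twist the bimodule. No twist is needed when the
leaves have vanishing first Betti number. In Section~\ref{sec:inner}
the involution and the algebra-valued inner product are extracted
from the scalar product.

In Section~\ref{sec:morita} we extend the strong Morita equivalence
of \cite{GW} from principal bundles to all surjective submersions,
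and we then study Rieffel induction from $\Ar$ to $\A$. It is
observed in \cite[Sect.~6.4]{GW} that this functor is in general not
an equivalence. We show in Theorem~\ref{thm:imprim} that \emph{it is
fully faithful, and its image consists exactly of the
$^*$-representations spanned by homomorphic images of $\E$}. This
goes beyond \cite{GW} also in the Marsden-Weinstein case. The models
for this statement are Rieffel's imprimitivity theorem \cite{Ri}, its
use in quantum reduction by Landsman \cite{La}, and the functor of
Hamiltonian reduction in algebraic representation theory \cite{GG}.

One would like to have these results without hypotheses.
Section~\ref{sec:examples} shows that this is impossible. Without the
condition on the isotropy, it can happen that quantum reductions
exist but no reduced algebra has an involution deforming complex
conjugation. Without a reduced algebra, it can happen on a symplectic
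manifold that modules on $C$ exist but no $^*$-representation does.
Finally, complete positivity is proved in \cite{GW} for continuous
positive functionals only. We show that it fails for arbitrary ones
as soon as $\dim C>\dim\Mr\ge2$. Hence the induction functor for
pre-Hilbert modules in \cite{GW} must be read with a corresponding
restriction on the representations. Singular leaf spaces are not
considered in this paper.

\section{The classical setting}

\subsection{The geometric framework}

Let $\iota:C\to M$ be a closed embedded coisotropic submanifold with
vanishing ideal $\mathcal J_C$. For $J\in\mathcal J_C$ the vector
field $\{J,\cdot\}$ is tangent to $C$, and we denote its restriction
by $X_J$. We assume throughout that there is a surjective submersion
\begin{equation}
  \pi:C\longrightarrow\Mr
\end{equation}
with connected fibers, the \emph{leaves}, whose vertical bundle is
spanned by the $X_J$ with $J$ real. A \emph{box} is an open subset of
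$C$ of the form $U\times(0,1)^k$, where $U\subseteq\Mr$ is a
coordinate domain and $\pi$ is the first projection. A function on an
open subset of $C$ is \emph{basic} if it is locally a pull-back under
$\pi$.

The conormal bundle $N^*C$ is a Lie algebroid with bracket
$[dJ,dJ']=d\{J,J'\}$ and anchor $dJ\mapsto X_J$. The kernel
$\mathfrak k_c$ of the anchor at $c\in C$ is a Lie algebra. We say
that $C$ has \emph{perfect isotropy} if
\begin{equation}
  [\mathfrak k_c,\mathfrak k_c]=\mathfrak k_c
  \quad\text{for all }c\in C.
\end{equation}
We have $\mathfrak k_c=0$ if $M$ is symplectic, and also if $C$ is
the zero level of a momentum map for an action which is free on $C$.
The condition is used only through the next lemma. Repeated indices
$a,b,d$ are summed.

\begin{lemma}\label{lem:poincare}
Assume that $C$ has perfect isotropy. Let the box $V$ be the regular
zero set of real functions $J_1,\dots,J_m$ on an open subset of $M$,
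and write $\{J_a,J_b\}=c_{ab}^dJ_d$ and $X_a=X_{J_a}$. If
$\theta_a\in\Ci(V)$ satisfy
\begin{equation}\label{eq:cocycle}
  X_a\theta_b-X_b\theta_a=c_{ab}^d\theta_d,
\end{equation}
then $\theta_a=X_ah$ for some $h\in\Ci(V)$.
\end{lemma}
\begin{proof}
Regard $\theta$ as a linear form on $N^*C$. Contracting
\eqref{eq:cocycle} with two elements of $\mathfrak k_c$ shows that
$\theta$ vanishes on their bracket, hence on $\mathfrak k_c$. So
$\theta_a=\alpha(X_a)$ for a smooth one-form $\alpha$ along the
leaves. Since $[X_a,X_b]=c_{ab}^dX_d$, equation \eqref{eq:cocycle}
says that $\alpha$ is closed. Apply the Poincar\'e lemma with
parameters.
\end{proof}

\subsection{Integration along the fibers}

As in \cite{GW}, let $\Ccf(C)$ be the space of smooth functions on
whose support $\pi$ is proper. For finitely many such functions there
is a real $\chi\in\Ccf(C)$ equal to $1$ near their supports. To find
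it, choose compactly supported cut-off functions over relatively
compact subsets of $\Mr$ and patch them by a partition of unity on
$\Mr$.

A positive density $\nu$ along the fibers defines the fiber integral
$\int_\pi\rho\,\nu\in\Ci(\Mr)$ of $\rho\in\Ccf(C)$, and the
divergence $\dv Y$ of a vertical vector field $Y$. If $\tilde Y$ is a
lift of a vector field $Y$ on $\Mr$, then
$Y\int_\pi\rho\,\nu=\int_\pi\mathcal L_{\tilde Y}(\rho\,\nu)$. Hence
for every differential operator $D$ on $\Mr$ there is one on $C$ with
\begin{equation}\label{eq:lift}
  D\int_\pi\rho\,\nu=\int_\pi(\tilde D\rho)\,\nu.
\end{equation}
A description of the kernel of $\int_\pi$ is recalled in
Appendix~\ref{app}.

\section{The quantized bimodule and its intertwiners}

A \emph{formal (bi)differential operator} is a formal series of
(bi)differential operators, and its \emph{classical limit} is the
coefficient of $\lambda^0$. Here and for star products we only ask
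that the order of each coefficient be locally bounded. If the
classical limit of a formal differential operator is the
multiplication by a nowhere vanishing function, then it has an
inverse of the same kind.

\subsection{Modules and quantum reductions}

\begin{definition}
A \emph{quantized module} is a left $\A$-module structure on
$\Ci(C)\fl$ of the form
\begin{equation}
  f\bullet\phi=(\iota^*f)\phi+\sum_{r\ge1}\lambda^rL_r(f,\phi),
\end{equation}
where locally $L_r$ is a finite sum of terms $(\iota^*Df)(D'\phi)$
with differential operators $D,D'$. A \emph{quantum reduction} $E$
consists of a quantized module, a star product $\sr$ on $\Mr$, and a
right $\Ar$-module structure commuting with $\bullet$, such that
$\phi\br u$ is a formal bidifferential operator in $\phi$ and
$\pi^*u$ with classical limit $\phi\,\pi^*u$.
\end{definition}

The Koszul construction of \cite{BHW,GW} gives examples. All these
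structures restrict to an open subset $V\subseteq C$. There the
functions on any open $O\subseteq M$ with $O\cap C=V$ act from the
left. The formal series of basic functions on $V$ form an algebra
under $\sr$ and act from the right. We write $R(u)\phi=\phi\br u$.
The phrase ``over $U$'' means on $\pi^{-1}(U)$.

An \emph{intertwiner} is a formal differential operator which is
linear for the \emph{left} module structures. Its classical limit
commutes with all functions and is thus a function. If this function
is positive, we speak of an \emph{equivalence}.

\begin{lemma}\label{lem:basic}
Let $\bullet$ and $\bullet'$ be quantized modules on $V=O\cap C$.
\begin{enumerate}
\item If the classical limit $J$ of $K\in\Ci(O)\fl$ vanishes on $V$,
  then $K\bullet{}=\I\lambda(X_J+\theta+O(\lambda))$ for a function
  $\theta$ on $V$.
\item There is a $\CC\fl$-linear map $\sigma:\Ci(V)\fl\to\Ci(O)\fl$
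  with $\sigma(\phi)\bullet1=\phi$, such that
  $\sigma(\phi)\bullet'\psi$ is a formal bidifferential operator with
  classical limit $\phi\psi$. It is continuous and preserves
  compactness of supports in each order of $\lambda$.
\item If $t\in\Ci(V)\fl$ satisfies $f\bullet't=0$ whenever
  $f\bullet1=0$, then $f\bullet1\mapsto f\bullet't$ is an
  intertwiner.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K\bullet{}=\I\lambda P$. The lowest order of
$[K\bullet{},f\bullet{}]=[K,f]_\star\bullet{}$ gives
$[P_0,\iota^*f]=X_J\iota^*f$. So $P_0-X_J$ commutes with all
functions, which is the first part. For the second, extend $\phi$ to
$\operatorname{prol}\phi\in\Ci(O)\fl$ by a tubular neighbourhood and
a cut-off with compact support in the normal directions. Then
$\Sigma\phi=(\operatorname{prol}\phi)\bullet1$ is a formal
differential operator with classical limit $\id$. Take
$\sigma=\operatorname{prol}\circ\Sigma^{-1}$. The map in the third
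part is $\phi\mapsto\sigma(\phi)\bullet't$.
\end{proof}

\begin{lemma}\label{lem:commutant}
The intertwiners from a quantum reduction on $V$ to itself are
exactly the operators $R(u)$, with $u$ a formal series of basic
functions on $V$, and $u$ is unique. An equivalence $T$ between two
quantum reductions over $U$ satisfies
\begin{equation}
  T(\phi\br u)=T\phi\mathbin{\bullet'_{\red}}\vartheta(u)
\end{equation}
for a unique isomorphism $\vartheta$ of the reduced algebras on $U$.
It is a formal differential operator with classical limit $\id$.
\end{lemma}
\begin{proof}
The classical limit $u_0$ of a self-intertwiner commutes with all the
operators $X_J+\theta$ of Lemma~\ref{lem:basic}, so it is basic.
Subtract $R(u_0)$, divide by $\lambda$ and repeat. Applied to
$TR(u)T^{-1}$, this defines $\vartheta$, as the leaves are connected.
For a local section $s$ of $\pi$ we have
$s^*(T1\mathbin{\bullet'_{\red}}\vartheta u)=s^*T(1\br u)$. Both
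sides are formal differential operators, in $\vartheta u$ and in $u$
respectively, with the same positive function as classical limit.
This gives the last assertion.
\end{proof}

\subsection{Local uniqueness}

For symplectic manifolds a rigidity result of the following kind is
contained in \cite{Bo}.

\begin{proposition}\label{prop:local}
If $C$ has perfect isotropy, then any two quantized modules $\bullet$
and $\bullet'$ are related by an invertible intertwiner near each
point of $C$.
\end{proposition}
\begin{proof}
Choose $V$ and $J_a$ as in Lemma~\ref{lem:poincare}. The elements
$K_a=J_a-\sigma(J_a\bullet1)=J_a+O(\lambda)$ lie in the left ideal
$\mathcal I=\{f\mid f\bullet1=0\}$, and they generate it. Indeed, the
classical limit of $f\in\mathcal I$ has the form $f^aJ_a$. Then
$f-f^a\star K_a=\lambda f'$ with $f'\in\mathcal I$, and we iterate.
In particular $[K_a,K_b]_\star=\I\lambda\,\boldsymbol c_{ab}^d\star
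K_d$, where the classical limit of $\boldsymbol c_{ab}^d$ may serve
as $c_{ab}^d$. The operators
$P_a=\frac1{\I\lambda}K_a\bullet'{}=X_a+\theta_a+O(\lambda)$
therefore satisfy
\begin{equation}\label{eq:PP}
  [P_a,P_b]\,t=\boldsymbol c_{ab}^d\bullet'P_dt.
\end{equation}
By Lemma~\ref{lem:basic} it suffices to solve $P_at=0$ with $t_0$
nowhere zero.

The classical limit of \eqref{eq:PP} is \eqref{eq:cocycle}. Thus
$\theta_a=X_ah$, and $t_0=e^{-h}$ solves the equations modulo
$\lambda$. Suppose that $P_at=\lambda^nt_0\theta'_a+O(\lambda^{n+1})$
with $n\ge1$. The order $\lambda^n$ of \eqref{eq:PP} says that
$\theta'$ satisfies \eqref{eq:cocycle} too, so $\theta'_a=X_ah'$.
Then $t-\lambda^nt_0h'$ is a solution modulo $\lambda^{n+1}$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let quantized modules $E_i$ be given on open sets $V_i\subseteq C$,
with equivalences $T_{ij}:E_j\to E_i$ on the overlaps such that
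$T_{ij}T_{jk}=T_{ik}$. Then there are a quantized module $E$ on
$\bigcup V_i$, unique up to equivalence, and equivalences
$S_i:E_i\to E|_{V_i}$ with $S_iT_{ij}=S_j$.
\end{lemma}
\begin{proof}
For a subordinate partition of unity put $S_j=\sum_i\chi_iT_{ij}$.
These operators have positive classical limits and satisfy
$S_iT_{ij}=S_j$. Hence the module structures transported by the $S_j$
agree on overlaps. For a second solution $S_i'$, the maps
$S_i'S_i^{-1}$ fit together to an equivalence.
\end{proof}

Of course, any further local structure respected by the $T_{ij}$
passes to $E$. Over the base one can glue without being given a
cocycle, because the endomorphisms admit partitions of unity.

\begin{proposition}\label{prop:glue}
\begin{enumerate}
\item Two quantum reductions which are equivalent over a
  neighbourhood of each point of $U\subseteq\Mr$ are equivalent over
  $U$.
\item Let $E_\alpha$ be quantum reductions over the members of an
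  open cover $\{U_\alpha\}$ of $\Mr$, such that $E_\alpha$ and
  $E_\beta$ are equivalent over $U_\alpha\cap U_\beta$. Then there is
  a quantum reduction which is equivalent to $E_\alpha$ over each
  $U_\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $T_k$ are local equivalences and $\{\chi_k\}$ is a subordinate
partition of unity on $U$, then $\sum_kT_kR(\chi_k)$ is an
equivalence. This is the first part.

For the second, take the cover locally finite and choose equivalences
$T_{\alpha\beta}$. By Lemma~\ref{lem:commutant},
$T_{\alpha\beta}T_{\beta\gamma}=T_{\alpha\gamma}R(g_{\alpha\beta\gamma})$,
where the classical limit $g^{(0)}$ of $g$ is positive. Now
$\log g^{(0)}$ is a \v Cech two-cocycle of real smooth functions on
$\Mr$, hence a coboundary $\delta h$. Replacing $T_{\alpha\beta}$ by
$T_{\alpha\beta}R(e^{-h_{\alpha\beta}})$ achieves $g^{(0)}=1$.
Suppose next that $g=1+\lambda^ng^{(n)}+\cdots$. Computing
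$T_{\alpha\beta}T_{\beta\gamma}T_{\gamma\delta}$ in two ways shows
that $g^{(n)}$ is a cocycle, so $g^{(n)}=\delta h$. Replacing
$T_{\alpha\beta}$ by $T_{\alpha\beta}R(1-\lambda^nh_{\alpha\beta})$
removes it. In the $\lambda$-adic limit
$T_{\alpha\beta}T_{\beta\gamma}=T_{\alpha\gamma}$, and
Lemma~\ref{lem:glue} glues the left modules.

The induced isomorphisms $\vartheta_{\alpha\beta}$ of the reduced
algebras form a cocycle as well. With a partition of unity on $\Mr$
put $s_\beta=\sum_\alpha\chi_\alpha\vartheta_{\alpha\beta}$. Then
$s_\alpha\vartheta_{\alpha\beta}=s_\beta$ and $s_\beta1=1$. So the
star products transported by the $s_\beta$ fit together. Let $u$ act
on $E_\beta$ by $R(s_\beta^{-1}u)$. The $T_{\alpha\beta}$ respect
these actions, which therefore glue too.
\end{proof}

\section{$^*$-Representations by twisting}\label{sec:twist}

From now on the star product $\star$ is Hermitian.

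\subsection{Invariant scalar products}

\begin{definition}
An \emph{invariant scalar product} for a quantized module on $V$ is a
form
\begin{equation}
  (\phi,\psi)=\int_V\cc\phi\,H\psi,\qquad\phi,\psi\in\Ci_0(V)\fl,
\end{equation}
where $H$ is a formal differential operator from functions to
densities whose classical limit is a positive density, such that
$\cc{(\phi,\psi)}=(\psi,\phi)$ and
$(\phi,f\bullet\psi)=(\cc f\bullet\phi,\psi)$.
\end{definition}

Such a form is positive definite, as its lowest order shows. It
determines $H$, so invariant scalar products can be restricted to
open subsets, and they glue if they agree on overlaps. The integral
also makes sense if only one argument has compact support in each
order.

\begin{lemma}\label{lem:localSP}
If $C$ has perfect isotropy, then every quantized module has an
invariant scalar product near each point $c\in C$.
\end{lemma}
\begin{proof}
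Fix a positive density $\mu$ on $C$, and let $f\bullet'{}$ be the
formal adjoint of $\cc f\bullet{}$ in $L^2(\mu)$. Since $\star$ is
Hermitian, $\bullet'$ is a quantized module.
Proposition~\ref{prop:local} gives an intertwiner $T$ from $\bullet$
to $\bullet'$ near $c$, and we may normalize its classical limit to
be $1$ at $c$. The form $h(\phi,\psi)=\int\cc\phi\,(T\psi)\,\mu$
satisfies $h(\phi,f\bullet\psi)=h(\cc f\bullet\phi,\psi)$. Hence
$h(\phi,\psi)+\cc{h(\psi,\phi)}$ is an invariant scalar product on a
smaller neighbourhood.
\end{proof}

The idea of defining an involution by adjoints, used in the next
lemma, is that of \cite[Sect.~4]{GW}.

\begin{lemma}\label{lem:compare}
Let $(\cdot,\cdot)$ be an invariant scalar product for a quantum
reduction on $V$.
\begin{enumerate}
\item The equation $(\phi,\psi\br u)=(\phi\br u^*,\psi)$ defines an
  involution of the algebra of basic functions. It has the form
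  $u^*=\cc{Iu}$, with a formal differential operator
  $I=\id+O(\lambda)$.
\item The invariant scalar products on $V$ are exactly the forms
  $(\phi,\psi)'=(\phi,\psi\br g)$, where $g=g^*$ is basic with
  positive classical limit. The involution of $(\cdot,\cdot)'$ is
  $u\mapsto g\sr u^*\sr g^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H$ is invertible, integration by parts gives every formal
differential operator an adjoint of the same kind. The adjoint of an
intertwiner is an intertwiner, so Lemma~\ref{lem:commutant} defines
$u^*$. The formula $1\br u^*=R(u)^*1$ shows that it is differential
in $\cc u$. For the second part, $H^{-1}H'$ is an intertwiner, hence
equal to some $R(g)$. The form $(\phi,\psi\br g)$ is Hermitian
exactly if $g=g^*$. The last formula follows from $u\sr g=g\sr
(g^{-1}\sr u\sr g)$.
\end{proof}

\subsection{The twisted bimodule}

Local scalar products need not fit together. For example, take the
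Weyl-Moyal product on $T^*S^1$, the zero section $C$, and the module
with $p\bullet\phi=-\I\lambda\phi'+\lambda\kappa\phi$. If an
invariant scalar product exists, then
$(1,p\bullet1)=\lambda\kappa(1,1)$ forces $\kappa$ to be real. The
following theorem is the general version of replacing $\kappa$ by its
real part.

\begin{theorem}[Twisting]\label{thm:twist}
Let $E$ be a quantum reduction with an invariant scalar product near
each point of $C$. Then $E$ determines, up to equivalence, a quantum
reduction $\widetilde E$ with the following properties.
\begin{enumerate}
\item $\widetilde E$ has an invariant scalar product on all of $C$.
\item $\widetilde E$ is equivalent to $E$ near each point of $C$, and
  the two reduced star products are isomorphic near each point of
  $\Mr$.
\item $\widetilde E$ is equivalent to $E$ if and only if $E$ has an
  invariant scalar product on $C$. This holds whenever
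  $H^1(L,\RR)=0$ for all leaves $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: continuation along the leaves.} Choose a box $V_0$ with
an invariant scalar product and put $U=\pi(V_0)$. As the fibers of
$V_0$ are connected, we get an involution $^*$ of $\sr$ on $U$ and on
all its open subsets. Call an invariant scalar product on an open
subset of $\pi^{-1}(U)$ \emph{adapted} if it induces this involution.

We claim that every point of $\pi^{-1}(U)$ has a neighbourhood with
an adapted scalar product. The set of such points is open and meets
each leaf $L=\pi^{-1}(b)$ with $b\in U$. Let $c\in L$ be a limit of
such points of $L$. Take a box $V\ni c$ with an invariant scalar
product $(\cdot,\cdot)$, and one of these points $c'\in V\cap L$. By
Lemma~\ref{lem:compare}, an adapted product near $c'$ has the form
$(\phi,\psi\br g)$, with $g$ defined on a neighbourhood $U'$ of $b$.
For $U'$ small, the same formula defines an adapted product on
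$V\cap\pi^{-1}(U')$, which contains $c$. Since $L$ is connected, the
claim follows.

\emph{Step 2: the twist over $U$.} Cover $\pi^{-1}(U)$ by open sets
$V_i$ with adapted products. On the overlaps,
\begin{equation}
  (\phi,\psi)_j=(\phi,\psi\br z_{ij})_i,
\end{equation}
where $z_{ij}=z_{ij}^*$ is basic with positive classical limit. Both
products induce the same involution. So by Lemma~\ref{lem:compare},
$z_{ij}$ is \emph{central}, meaning that it commutes with all locally
defined basic functions. Clearly $z_{ij}\sr z_{jk}=z_{ik}$.

An element $z$ with positive classical limit has a unique $\sr$-square
root $w$ with positive classical limit, found order by order. If $z$
is central then so is $w$: look at the lowest order of
$w\sr[w,u]+[w,u]\sr w=[z,u]=0$. By uniqueness, the roots $w_{ij}$ of
the $z_{ij}$ satisfy $w_{ij}^*=w_{ij}$ and $w_{ij}\sr w_{jk}=w_{ik}$.
The equivalences $R(w_{ij})$ thus form a cocycle, commute with the
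right action, and obey
\begin{equation}
  (\phi\br w_{ij},\psi\br w_{ij})_i=(\phi,\psi)_j.
\end{equation}
Lemma~\ref{lem:glue} now gives a quantum reduction $E_U$ over $U$,
with reduced star product $\sr|_U$, on which the $(\cdot,\cdot)_i$
glue to an invariant scalar product.

\emph{Step 3: independence of the choices.} Two families of products
adapted to the same involution give equivalent results, since we may
pass to their union. Let $^{*'}$ be the involution over $U'$ obtained
from another initial choice, and let $b\in U\cap U'$. Comparing
products adapted to $^*$ and to $^{*'}$ at one point over $b$, we
find $g=g^*$ near $b$, with positive classical limit, such that
$u^{*'}=g\sr u^*\sr g^{-1}$. The products $(\phi,\psi\br g)_i$ are
adapted to $^{*'}$. They have the same transition functions $z_{ij}$,
because these are central. Hence $E_U$ and $E_{U'}$ are equivalent
over a neighbourhood of $b$.

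\emph{Step 4: globalization.} By Proposition~\ref{prop:glue} there is
a quantum reduction $\widetilde E$, unique up to equivalence, which
is equivalent to $E_U$ over each such $U$. It has invariant scalar
products $(\cdot,\cdot)_\alpha$ over the members of an open cover of
$\Mr$. For a subordinate partition of unity,
\[
  (\phi,\psi)=\sum\nolimits_\alpha
  (\phi\br\chi_\alpha,\psi\br\chi_\alpha)_\alpha
\]
is an invariant scalar product on $C$. This proves the first two
parts.

\emph{Step 5: the untwisted case.} If $E$ has a global invariant
scalar product, we can take all $z_{ij}=1$, and then $\widetilde E$
is equivalent to $E$. The converse is clear. Finally, the germs of
adapted products at the points of $L=\pi^{-1}(b)$ form a principal
covering of $L$. Its structure group consists of the germs at $b$ of
central elements $z=z^*$ with positive classical limit. This group is
abelian and has unique $n$-th roots, so it is a $\mathbb Q$-vector
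space. If $H^1(L,\RR)=0$, every homomorphism from $\pi_1(L)$ to it is
trivial. When this holds for all leaves, the continuation of the
scalar product on $V_0$ along paths in the leaves is single-valued.
Continuation along a path uses a finite chain of boxes, which also
serves for the nearby leaves. So we obtain an invariant scalar
product for $E$ over $U$, and then on $C$ as in Step 4.
\end{proof}

\subsection{The positive functional}

\begin{corollary}\label{cor:GNS}
Assume that $C$ has perfect isotropy and that $\star$ has a quantum
reduction along $C$. Then for every smooth positive density $\mu_0$
on $C$, the functional $f\mapsto\int_C\iota^*f\,\mu_0$ deforms into a
positive functional on $\Ci_0(M)\fl$ whose GNS representation is a
quantized module restricted to $\Ci_0(C)\fl$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:localSP} and Theorem~\ref{thm:twist} there is a
quantized module with an invariant scalar product. After conjugating
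by a positive function, we may assume that the classical limit of $H$
is $\mu_0$. Put $\omega(f)=(1,f\bullet1)$. Then $\omega(\cc f\star
g)=(f\bullet1,g\bullet1)$, and $f\mapsto f\bullet1$ maps
$\Ci_0(M)\fl$ onto $\Ci_0(C)\fl$ by Lemma~\ref{lem:basic}.
\end{proof}

\section{The inner product bimodule}\label{sec:inner}

The space $\E=\Ccf(C)\fl$ is stable under formal differential
operators and is thus a sub-bimodule of any quantum reduction.

\begin{definition}
Let $\sr$ be Hermitian. A \emph{bidifferential inner product} on $\E$
is a map
\begin{equation}\label{eq:bidiff}
  \SP{\phi,\psi}=\int_\pi B(\cc\phi,\psi)\,\nu\in\Ar,
\end{equation}
where $\nu$ is a positive fiber density and $B$ is a formal
bidifferential operator deforming the pointwise product, such that
$\cc{\SP{\phi,\psi}}=\SP{\psi,\phi}$ and
$\SP{\phi,\psi\br u}=\SP{\phi,\psi}\sr u$. A quantum reduction is
\emph{Hermitian} if $\sr$ is Hermitian and $\E$ carries such an inner
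product with
\begin{equation}\label{eq:inv}
  \SP{\phi,f\bullet\psi}=\SP{\cc f\bullet\phi,\psi}.
\end{equation}
\end{definition}

In \cite{GW} the inner product is an integral over the group. In the
absence of a group we define it by duality.

\begin{proposition}\label{prop:inner}
A quantum reduction with an invariant scalar product on $C$ becomes
Hermitian after transporting $\sr$ and $\br$ by a formal differential
operator $S=\id+O(\lambda)$ on $\Mr$. Conversely, a Hermitian
reduction has an invariant scalar product.
\end{proposition}
\begin{proof}
For the converse, integrate the inner product against a positive
density on $\Mr$. For the direct statement, let $u^*=\cc{Iu}$ be the
involution of Lemma~\ref{lem:compare}. In this proof we write $\sr$
as juxtaposition, and $u$ runs through $\Ci_0(\Mr)\fl$. Choose a
positive density $\Omega$ on $\Mr$ and put
\[
  \tau(u)=\frac12\int_{\Mr}(u+Iu)\,\Omega,
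  \qquad\text{so that}\qquad\tau(u^*)=\cc{\tau(u)}.
\]
Integration by parts gives $\tau(wu)=\int(Nw)\cdot u\,\Omega$, with
the pointwise product on the right and a formal differential operator
$N=\id+O(\lambda)$. In particular $w\in\Ar$ is determined by the
values $\tau(wu)$.

Define $w^\dagger$ and, for $\phi,\psi\in\E$, define
$\SP{\phi,\psi}$ by
\begin{equation}\label{eq:defs}
  \tau(w^\dagger u)=\cc{\tau(wu^*)},\qquad
  \tau(\SP{\phi,\psi}u)=(\phi,\psi\br u).
\end{equation}
Both exist. The first is $w^\dagger=N^{-1}I^{\mathrm t}\cc{Nw}$,
where $I^{\mathrm t}$ is the transpose with respect to $\Omega$. For
the second, write the classical limit of $H$ as $\nu\otimes\Omega$.
Removing the derivatives from $\pi^*u$ by integration by parts on $C$
gives $(\phi,\psi\br u)=\int u\int_\pi B'(\cc\phi,\psi)\,\nu\,\Omega$
for a formal bidifferential operator $B'$ deforming the product. So
$\SP{\phi,\psi}=N^{-1}\int_\pi B'(\cc\phi,\psi)\,\nu$, which has the
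form \eqref{eq:bidiff} by \eqref{eq:lift}.

From \eqref{eq:defs} we read off $w^{\dagger\dagger}=w$ and
$1^\dagger=1$, and also
\[
  \tau((wv)^\dagger u)=\cc{\tau(w(uv^*)^*)}=\tau(w^\dagger uv^*).
\]
For $w=1$ this is the KMS type identity $\tau(v^\dagger
u)=\tau(uv^*)$, compare \cite[Sect.~4.3]{GW}. Inserting $w^\dagger u$
for $u$ in it yields $(wv)^\dagger=v^\dagger w^\dagger$. Thus
$^\dagger$ is an involution. Right linearity of $\SP{\cdot,\cdot}$
and \eqref{eq:inv} are immediate from \eqref{eq:defs}. Moreover,
\[
  \tau(\SP{\psi,\phi}^\dagger u)=\cc{(\psi,\phi\br u^*)}
  =(\phi,\psi\br u)=\tau(\SP{\phi,\psi}u),
\]
so $\SP{\psi,\phi}^\dagger=\SP{\phi,\psi}$.

Finally, $Sw=\frac12(w+\cc{w^\dagger})$ is a formal differential
operator $\id+O(\lambda)$ with $S1=1$ and $S(w^\dagger)=\cc{Sw}$.
Transport by $S$ turns $^\dagger$ into complex conjugation, and
$S\SP{\cdot,\cdot}$ is the required inner product.
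\end{proof}

Combining this with Lemma~\ref{lem:localSP} and
Theorem~\ref{thm:twist}, we arrive at the main result.

\begin{theorem}[Hermitian reduction]\label{thm:main}
Let $\star$ be a Hermitian star product on a Poisson manifold, and
let $C$ be a closed coisotropic submanifold with smooth leaf space.
\begin{enumerate}
\item If $C$ has perfect isotropy and $\star$ has a quantum reduction
  $E$ along $C$, then $\star$ has a Hermitian reduction, with left
  module $\widetilde E$. If in addition $H^1(L,\RR)=0$ for all
  leaves, the left module of $E$ can be kept.
\item For arbitrary isotropy, $\star$ has a Hermitian reduction if
  and only if it has a quantum reduction with an invariant scalar
  product near each point of $C$.
\end{enumerate}
\end{theorem}

For symplectic $M$, Bordemann \cite{Bo} proved that star products
$\star$ on $M$ and $\star'$ on $\Mr$ admit a bimodule deforming
$\Ci(C)$ if and only if their Deligne classes satisfy
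$\iota^*[\star]=\pi^*[\star']$. This gives a complete answer in that
case.

\begin{corollary}
A Hermitian star product $\star$ on a symplectic manifold has a
Hermitian reduction along $C$ if and only if
$\iota^*[\star]=\pi^*[\star']$ for some star product $\star'$ on
$\Mr$.
\end{corollary}

\section{Strong Morita equivalence and imprimitivity}
\label{sec:morita}

We use the terminology of \cite{BW1}. A functional $\omega$ with
values in $\CC\fl$ is positive if $\omega(a^*a)\ge0$ for all $a$,
where a non-zero real series is positive if its lowest coefficient
is. A functional on $\Ci(X)\fl$ is \emph{continuous} if each
coefficient of its restriction to $\Ci(X)$ is continuous in the
Fr\'echet topology. We shall use that a coefficientwise convergent
sum of non-negative elements of $\RR\fl$ is non-negative. To see
this, look at the least order occurring in any summand.

\subsection{Complete positivity}

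In this subsection $\pi$ may be any surjective submersion. Only a
Hermitian $\sr$ and the right module structure are needed. For
principal bundles, all parts of the next theorem except the second
are due to Gutt and Waldmann \cite[Sect.~6]{GW}, and we use their
local model and their vector $e$. The local triviality of the right
module is a special case of \cite{BNWW}.

\begin{theorem}\label{thm:morita}
Let $\SP{\cdot,\cdot}$ be a bidifferential inner product on $\E$.
\begin{enumerate}
\item Any other one with the same classical limit is
  $\SP{T\,\cdot,T\,\cdot}$ for a right linear formal differential
  operator $T=\id+O(\lambda)$.
\item There are right $\Ar$-linear maps $a_n:\E\to\Ar$ with
  \begin{equation}\label{eq:squares}
    \SP{\phi,\psi}=\sum\nolimits_n\cc{a_n(\phi)}\sr a_n(\psi),
  \end{equation}
  converging absolutely in $\Ci(\Mr)$ in each order of $\lambda$.
\item There is $e\in\E$ with $\SP{e,e}=1$. The module $\E$ is a
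  strong Morita equivalence bimodule between its finite rank
  operators and $\Ar$, where positivity in $M_N(\Ar)$ is tested by
  continuous positive functionals.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a locally finite cover by boxes $V_i=U_i\times(0,1)^k$, with
fiber coordinates $y$, and real $\chi_i\in\Ci_0(V_i)$ with
$\sum\chi_i^2=1$. Extend $\sr$ to $V_i$, treating $y$ as a parameter.
The rule $\Psi_i(u\otimes h)=(1\otimes h)\br u$ defines a formal
differential operator $\Psi_i=\id+O(\lambda)$ on $V_i$. It satisfies
$\Psi_i(\phi\sr\pi^*v)=(\Psi_i\phi)\br v$, since this holds on
products $u\otimes h$.

For the first part, suppose that
$\SP{\phi,\psi}'-\SP{T\phi,T\psi}=\lambda^n\beta(\phi,\psi)+\cdots$
with $n\ge1$. Then $\beta$ is Hermitian and $\Ci(\Mr)$-sesquilinear.
Fix a positive density $\Omega$ on $\Mr$. Integration by parts gives
a differential operator $D$ with
$\int\beta(\phi,\psi)\,\Omega=\int_C\cc\phi\,(D\psi)\,\nu\otimes\Omega$
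for compactly supported $\phi,\psi$. By sesquilinearity, $D$ commutes
with all $\pi^*u$ and $\beta(\phi,\psi)=\int_\pi\cc\phi\,(D\psi)\,\nu$.
Thus $\chi_i^2D=\sum_\alpha d_{i,\alpha}\partial_y^\alpha$, and
\[
  \hat D\phi=\sum\nolimits_{i,\alpha}
  \Psi_i\bigl(d_{i,\alpha}\sr\partial_y^\alpha\Psi_i^{-1}\phi\bigr)
\]
is right linear with classical limit $D$. Replacing $T$ by
$T(\id+\frac12\lambda^n\hat D)$ removes the term $\lambda^n\beta$.
The process converges $\lambda$-adically.

For the second part, write $\nu=\nu_i\,dy$ on $V_i$ and put
$W_i\phi=(\chi_i\sqrt{\nu_i})\sr\Psi_i^{-1}\phi$. Then
\[
  \sum\nolimits_i\int_{(0,1)^k}\cc{W_i\phi}\sr W_i\psi\,dy
\]
is a bidifferential inner product with the given classical limit. By
the first part it suffices to treat this one. Let $a_{i,m}(\phi)$,
$m\in\mathbb Z^k$, be the Fourier coefficients of $W_i\phi$ in $y$.
They are right linear in $\phi$. In each order of $\lambda$ they
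decrease rapidly in $m$ with all their derivatives, and only finitely
many $i$ contribute over a compact subset of $\Mr$. Parseval's
formula gives \eqref{eq:squares}.

For the last part, choose $\epsilon\in\Ccf(C)$ not vanishing
identically on any fiber. Then $\SP{\epsilon,\epsilon}$ has positive
classical limit, and we take
$e=\epsilon\br\SP{\epsilon,\epsilon}^{-1/2}$. So the inner product is
full. It is non-degenerate because of its classical limit. By
\eqref{eq:squares}, each matrix $(\SP{\phi_i,\phi_j})$ is a
convergent series of Hermitian squares, hence non-negative under
continuous positive functionals. For the rank one operators
$\Theta_{\phi,\psi}=\phi\br\SP{\psi,\cdot}$ we have
$\Theta_{\phi_i,\phi_j}=\Theta_{e,\phi_i}^*\Theta_{e,\phi_j}$, so
their matrices are Hermitian squares.
\end{proof}

\subsection{A universal property of the inner product}

In the rest of this section we fix a Hermitian reduction and a vector
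$e$ with $\SP{e,e}=1$. The leaves are connected again, but nothing is
assumed about the isotropy.

\begin{proposition}\label{prop:universal}
Let $W$ be a $\CC\fl$-module without $\lambda$-torsion such that
$\bigcap_n\lambda^nW=0$. If $\beta:\E\times\E\to W$ is
$\CC\fl$-sesquilinear and
$\beta(\phi,f\bullet\psi)=\beta(\cc f\bullet\phi,\psi)$ for all
$f\in\A$, then
\begin{equation}\label{eq:universal}
  \beta(\phi,\psi)=\beta(e,e\br\SP{\phi,\psi}).
\end{equation}
\end{proposition}
\begin{proof}
The right hand side has the same invariance. Subtracting it, we may
assume that $\beta(e,e\br u)=0$ for all $u$, and we must show
$\beta=0$. It is enough to prove that $\beta$ takes values in
$\lambda W$, since then $\beta/\lambda$ satisfies the same
assumptions.

Modulo $\lambda$ we get a form $\beta_0$ on $\Ccf(C)$, with values in
$W/\lambda W$, such that
$\beta_0(\phi,\rho\psi)=\beta_0(\cc\rho\phi,\psi)$ for
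$\rho\in\Ci(C)$. Put $\ell(\rho)=\beta_0(\chi,\rho)$, where
$\chi\in\Ccf(C)$ is real and $\chi\rho=\rho$. This does not depend on
$\chi$, it is linear, and $\beta_0(\phi,\psi)=\ell(\cc\phi\psi)$.

For real $J\in\mathcal J_C$ write $J\bullet{}=\I\lambda P$ with
$P=X_J+\theta+O(\lambda)$. As $W$ has no torsion,
$\beta(\phi,P\psi)+\beta(P\phi,\psi)=0$. Hence
\[
  \ell\bigl(X_J\rho+(\theta+\cc\theta)\rho\bigr)=0
  \quad\text{for all }\rho\in\Ccf(C).
\]
The same argument applies to the inner product itself, for which
$\ell$ is $\int_\pi\,\cdot\;\nu$. This identifies $\theta+\cc\theta$
with $\dv X_J$. So $\ell(\dv(\rho X_J))=0$. Finitely many $X_J$ span
the vertical bundle, because finitely many sections span $N^*C$. By
Lemma~\ref{lem:div}, $\ell$ therefore vanishes on all functions with
zero fiber integral. The classical limit $e_0$ of $e$ satisfies
$\int_\pi|e_0|^2\nu=1$. Thus, with $u=\int_\pi\rho\,\nu$,
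\[
  \ell(\rho)=\ell(|e_0|^2\pi^*u)=\beta_0(e_0,e_0\pi^*u)=0.\qedhere
\]
\end{proof}

\begin{remark}[Uniqueness]
Take for $\beta$ a second bidifferential inner product satisfying
\eqref{eq:inv}. Then $\beta=\varrho\sr\SP{\cdot,\cdot}$ with
$\varrho=\beta(e,e)$, and the symmetry of $\beta$ forces $\varrho$ to
be central. So the inner product of a Hermitian reduction is unique
up to a real central factor with positive classical limit. In the
Marsden-Weinstein case we thus recover the inner product of
\cite{GW}.
\end{remark}

\subsection{The imprimitivity theorem}

Let $\cD$ be a $^*$-algebra over $\CC\fl$ without $\lambda$-torsion
and with $\bigcap_n\lambda^n\cD=0$, for instance $\CC\fl$ itself or a
star product algebra. We denote by $\Mod(\A)$ the category of unital
$^*$-representations of $\A$ on right $\cD$-modules with a
non-degenerate $\cD$-valued inner product. Its morphisms are the
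adjointable $\A$-linear maps. An object is a \emph{pre-Hilbert
module} if its Gram matrices are non-negative under all positive
functionals of the algebras $M_N(\cD)$. We call it \emph{continuous}
if $f\mapsto\omega(\SP{h,fh'})$ is continuous for all vectors $h,h'$
and all positive functionals $\omega$ of $\cD$.

Rieffel induction $\Ind:\Mod(\Ar)\to\Mod(\A)$ sends $\cH$ to the
quotient of $\E\otimes_{\Ar}\cH$ by the radical of
\begin{equation}
  \SP{\phi\otimes h,\psi\otimes h'}=\SP{h,\SP{\phi,\psi}h'},
\end{equation}
and a morphism $T_0$ to $\id\otimes T_0$.

\begin{theorem}[Imprimitivity]\label{thm:imprim}
For every Hermitian reduction the following holds.
\begin{enumerate}
\item The functor $\Ind$ is fully faithful.
\item An object $\cK$ of $\Mod(\A)$ is unitarily equivalent to an
  induced one if and only if it is spanned by the images of the
  $\A$-linear maps $\E\to\cK$. In this case
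  $\cK\cong\Ind\Hom_\A(\E,\cK)$.
\item $\Ind\cH$ is a continuous pre-Hilbert module if and only if
  $\cH$ is one.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $j:\cH\to\Ind\cH$, $jh=e\otimes h$, is an isometry with
adjoint $\phi\otimes h\mapsto\SP{e,\phi}h$. Since $j^*(\id\otimes
T_0)j=T_0$, the functor is faithful. Given a morphism
$T:\Ind\cH\to\Ind\cH'$, put $T_0=j^*Tj$. For fixed $h,h'$,
Proposition~\ref{prop:universal} with $W=\cD$ gives
\[
  \SP{\phi\otimes h',T(\psi\otimes h)}=\SP{h',T_0(\SP{\phi,\psi}h)}.
\]
For $\phi=e\br\cc u$ and $\psi=e$ this reads
$\SP{h',uT_0h}=\SP{h',T_0uh}$. So $T_0$ is $\Ar$-linear, and the
displayed equation then says that $T=\id\otimes T_0$. This proves the
first part.

An induced module is spanned by the images of the maps
$\phi\mapsto\phi\otimes h$. Conversely, let $\cK$ be spanned as
stated and put $\cH=\Hom_\A(\E,\cK)$, with
\[
  (ut)(\phi)=t(\phi\br u),\qquad(td)(\phi)=t(\phi)d,\qquad
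  \SP{t,t'}=\SP{te,t'e}.
\]
Proposition~\ref{prop:universal} yields
\begin{equation}\label{eq:eval}
  \SP{t\phi,t'\psi}=\SP{t,\SP{\phi,\psi}t'}.
\end{equation}
Taking $\phi=e\br\cc u$ and $\psi=e$ shows that $\Ar$ acts by a
$^*$-representation. If $t$ is orthogonal to $\cH$, then by
\eqref{eq:eval} each $t\phi$ is orthogonal to $\cK$, so $t=0$. Hence
$\cH$ is an object of $\Mod(\Ar)$. The evaluation $\phi\otimes
t\mapsto t\phi$ is surjective, and it is isometric by
\eqref{eq:eval}. So it induces a unitary equivalence.

For the third part let $\cH$ be a continuous pre-Hilbert module. Then
$\Ind\cH$ is continuous, since $\SP{\phi,f\bullet\psi}$ depends
continuously on $f$ in each order. For $x_p=\sum_l\phi_{pl}\otimes
h_{pl}$, $p=1,\dots,N$, put $y_{p,n}=\sum_la_n(\phi_{pl})h_{pl}$. Let
$\Omega$ be a positive functional of $M_N(\cD)$. By polarization, its
matrix entries are linear combinations of the positive functionals
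$d\mapsto\Omega((\cc{v_p}v_qd)_{pq})$, $v\in\CC^N$. So continuity and
\eqref{eq:squares} give, coefficientwise,
\[
  \Omega\bigl((\SP{x_p,x_q})_{pq}\bigr)
  =\sum\nolimits_n\Omega\bigl((\SP{y_{p,n},y_{q,n}})_{pq}\bigr)\ge0.
\]
Conversely, let $\Ind\cH$ be a continuous pre-Hilbert module. The
isometry $j$ shows that $\cH$ is a pre-Hilbert module. Given $n$,
take $\chi\in\Ccf(C)$ equal to $1$ near the supports of the first $n$
coefficients of $e$. By Lemma~\ref{lem:basic} we have $e\br
u\equiv\sigma(e\br u)\bullet\chi$ modulo $\lambda^n$, and thus
\[
  \SP{h,uh'}\equiv\SP{e\otimes h,\sigma(e\br u)(\chi\otimes h')}
  \pmod{\lambda^n}.
\]
Hence $\cH$ is continuous.
\end{proof}

\begin{remark}[Dirac's physical states]
If $\pi$ is proper, then $\E=\A/\mathcal I$, where $\mathcal
I=\{f\mid f\bullet1=0\}$ is the quantized vanishing ideal. So
$\Hom_\A(\E,\cK)$ is the space of vectors annihilated by $\mathcal
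I$. The theorem then identifies $\Mod(\Ar)$ with the full subcategory
of those $^*$-representations of $\A$ which are generated by the
solutions of the constraints.
\end{remark}

\section{Three examples}\label{sec:examples}

\subsection{The condition on the isotropy}

\begin{proposition}
There is a Hermitian star product on $\RR^5$ which has a quantum
reduction along a coisotropic plane, but for which no quantum
reduction along this plane has an involution of $\Ar$ deforming
complex conjugation.
\end{proposition}
\begin{proof}
In coordinates $x,y,z,s,t$, let $\star$ be the Weyl-Moyal product
with $x$ as a central parameter and
\[
  [y,z]_\star=\I\lambda(x^2+\lambda^2),\qquad[s,t]_\star=\I\lambda x,
\]
the other commutators of coordinates being zero. The Poisson tensor
vanishes on $C=\{x=y=z=0\}$. So $C$ is coisotropic, $\Mr=C$, and the
isotropy is abelian of dimension three. The formal substitution
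$f\mapsto f(\I\lambda,0,0,s,t)$ is a homomorphism onto the Weyl-Moyal
algebra with $[s,t]=-\lambda^2$. This gives a quantum reduction.

For an arbitrary quantum reduction, $f\bullet1=1\br\Phi f$ defines a
surjective homomorphism $\Phi:\A\to\Ar$ deforming $\iota^*$. Hence
all commutators in $\Ar$ are $O(\lambda^2)$. As $\Phi x$, $\Phi y$
and $\Phi z$ are $O(\lambda)$, we get
\[
  \I\lambda(\Phi x\sr\Phi x+\lambda^2)=[\Phi y,\Phi z]=O(\lambda^4).
\]
So $\Phi x=\pm\I\lambda+O(\lambda^2)$ and $[\Phi s,\Phi
t]=\mp\lambda^2+O(\lambda^3)$. An involution deforming complex
conjugation would fix this commutator modulo $\lambda^3$. But it
would fix $\Phi s$ and $\Phi t$ modulo $\lambda$, and therefore
reverse the sign of their commutator modulo $\lambda^3$.
\end{proof}

\subsection{A module without a $^*$-representation}

The next example shows that in Corollary~\ref{cor:GNS} a quantized
module cannot replace the quantum reduction. Thus the sharpened
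quantization problem of \cite[Sect.~4.2]{GW} has obstructions beyond
those for modules.

\begin{theorem}
There are a symplectic manifold with a Hermitian star product, and a
closed coisotropic submanifold $C$ with compact leaves and
$\Mr=\RR^2$, such that quantized modules exist but none of them has
an invariant scalar product.
\end{theorem}
\begin{proof}
Let $L$ be the Heisenberg nilmanifold, the quotient of $\RR^5$ by the
affine maps
\[
  x\mapsto(x^1+n_1,\dots,x^4+n_4,\;x^5+n_5-n_1x^2-n_3x^4),
  \qquad n\in\mathbb Z^5.
\]
It has the coframe $e^a=dx^a$ for $a\le4$ and
$e^5=dx^5+x^1dx^2+x^3dx^4$, with dual frame $X_a$. Put
\[
  \eta=de^5=e^1\wedge e^2+e^3\wedge e^4,\qquad
  \gamma=e^1\wedge e^3-e^2\wedge e^4.
\]
Let $M=\RR^2\times T^*L$ and $C=\RR^2\times L$, with coordinates
$s,t$ on $\RR^2$. On the universal cover of $M$ take the Weyl-Moyal
product of the constant bracket
\[
  \{s,t\}=1,\qquad\{x^a,p_b\}=\delta^a_b,\qquad
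  \{p_a,p_b\}=\lambda^2\gamma_{ab}.
\]
The deck transformations are affine and preserve this bracket. So we
obtain a Hermitian star product on $M$ for the canonical symplectic
form.

The functions independent of the momenta form a subalgebra $\mathcal
B\cong\Ci(C)\fl$. The momenta $P_a$ of the fields $X_a$ have degree
at most two in the coordinates. Hence we have exactly
\[
  [P_a,b]_\star=-\I\lambda X_ab\quad(b\in\mathcal B),\qquad
  [P_a,P_b]_\star=\I\lambda(\eta_{ab}P_5+\lambda^2\gamma_{ab}).
\]
For $\alpha=\alpha_ae^a$ with $\alpha_a\in\mathcal B$, the elements
$K_a=P_a-\lambda\alpha_a$ therefore satisfy
\begin{equation}\label{eq:curv}
  [K_a,K_b]_\star=\I\lambda\eta_{ab}K_5+\I\lambda^2F_{ab},\qquad
  F_{ab}=(d\alpha)_{ab}-\I[\alpha_a,\alpha_b]_\star
  +\lambda\gamma_{ab},
\end{equation}
where $d$ is the differential along $L$.

\emph{A module exists.} Since $(e^1+\I e^4)\wedge(e^2+\I
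e^3)=\eta+\I\gamma$, the choice
\[
  \alpha=\I s\,(e^1+\I e^4)+t\,(e^2+\I e^3)-\I\lambda e^5
\]
gives $F=0$. We now argue as in the Koszul construction of
\cite{BHW}. Let $\mathcal I=\sum_a\A\star K_a$. Write
$f=\iota^*f+(h^af)P_a$ by Taylor's formula with integral remainder,
and put $Qf=(h^af)P_a-(h^af)\star K_a=O(\lambda)$. Then $f$ is
congruent to $\iota^*\sum_nQ^nf\in\mathcal B$ modulo $\mathcal I$.

If $f^a\star K_a\in\lambda\A$, then the classical limits satisfy
$f_0^aP_a=0$, so $f_0^a=g^{ab}P_b$ with $g$ antisymmetric. By
\eqref{eq:curv}, $g^{ab}\star K_b\star K_a\in\lambda\mathcal I$, and
so $f^a\star K_a\in\lambda\mathcal I$. Thus $\mathcal
I\cap\lambda\A=\lambda\mathcal I$. Since classical limits of elements
of $\mathcal I$ vanish on $C$, this implies $\mathcal B\cap\mathcal
I=0$. Hence $\A/\mathcal I\cong\Ci(C)\fl$. In each order the
projection $\iota^*\sum_nQ^n$ depends only on a finite jet along $C$,
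so this is a quantized module.

\emph{No module has an invariant scalar product.} For any quantized
module the map $b\mapsto b\bullet1$ is a bijection of $\mathcal B$
onto $\Ci(C)\fl$. So there is a unique
$\alpha=\alpha^{(0)}+\lambda\alpha^{(1)}+\cdots$ with
$K_a\bullet1=0$, and \eqref{eq:curv} forces $F=0$. Its two lowest
orders are
\begin{equation}\label{eq:MC}
  d\alpha^{(0)}=0,\qquad
  d\alpha^{(1)}+\partial_s\alpha^{(0)}\wedge\partial_t\alpha^{(0)}
  +\gamma=0.
\end{equation}
Suppose there is an invariant scalar product, with classical limit
$\mu_0=\exp(w)\,ds\,dt\,dx$. For $b\in\Ci_0(C)$ we have
\[
  K_a\bullet(b\bullet1)=-\I\lambda X_ab+O(\lambda^2),\qquad
  \cc{K_a}\bullet1=2\I\lambda\operatorname{Im}\alpha_a^{(0)}
  +O(\lambda^2).
\]
So the first order of
$(1,K_a\bullet(b\bullet1))=(\cc{K_a}\bullet1,b\bullet1)$ is $\int
X_ab\,\mu_0=2\int b\operatorname{Im}\alpha_a^{(0)}\mu_0$. The $X_a$
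preserve $dx$, so $\operatorname{Im}\alpha^{(0)}=-\frac12dw$ is exact
along $L$.

By Nomizu's theorem \cite{No}, the de Rham cohomology of $L$ is that
of the forms with constant coefficients in the $e^a$. Hence on a
fixed leaf, $\partial_s\alpha^{(0)}$ and $\partial_t\alpha^{(0)}$ are
cohomologous to \emph{real} constant combinations $\xi,\xi'$ of
$e^1,\dots,e^4$. Then \eqref{eq:MC} gives
$\xi\wedge\xi'=r\eta-\gamma$ for some $r\in\RR$. The wedge square of
the left side is zero. That of the right side is
$2(r^2+1)\,e^1\wedge e^2\wedge e^3\wedge e^4$, a contradiction.
\end{proof}

\subsection{The continuity assumption}

In \cite[Sect.~6.3]{GW} it is left open whether the restriction to
continuous functionals enlarges the set of positive elements. It
does, and the inner product itself is affected.

\begin{theorem}\label{thm:nonpos}
Let $\dim C>\dim\Mr\ge2$. For every Hermitian $\sr$ and every
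bidifferential inner product on $\E$ there are $\phi\in\Ci_0(C)$ and
a positive $\CC\fl$-linear functional $\omega$ of $\Ar$ with
$\omega(\SP{\phi,\phi})<0$. In particular, the module induced from
the GNS representation of $\omega$ is not a pre-Hilbert space.
\end{theorem}
\begin{proof}
Fix a box $U\times(0,1)^k$, where $U$ is the unit ball in a larger
chart. We first construct a compact set $Z\subset U$ and a function
$\phi$ for which $X=\int_\pi|\phi|^2\nu$ vanishes on $Z$, but does
not lie in the square of the vanishing ideal $I_Z\subset\Ci(U)$.

Choose distinct points $q_m\to0$, and real functions $\chi_m$ equal
to $1$ near $q_m$, with disjoint supports in the ball of radius
$\frac12$. Let $(n_m)$ take each positive integer value infinitely
often. For a given $m$ put $d=2^{n_m}$ and $S=\{2,4,\dots,2^{n_m}\}$,
and let $x_1,x_2$ be the first two coordinates, centered at $q_m$.
For $0<\delta\le1$ and $s\in S$ define
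\[
  g_{m,s}=\prod_{i=0}^{s-1}(x_1-i\delta)
          \prod_{j=0}^{d-s-1}(x_2-j\delta),\qquad
  \Delta_m=\{(i,j)\in\mathbb N_0^2\mid i+j\le d\}
  \setminus\{(s,d-s)\mid s\in S\}.
\]
All $g_{m,s}$ vanish on the finite set $Z_m=q_m+\delta\Delta_m$ in
the $(x_1,x_2)$-plane through $q_m$. Let $h_{m,s}$ be real smooth
functions, orthonormal in $L^2(dy)$ and supported in a fixed compact
subset of $(0,1)^k$. Choose $\varepsilon_m\to0$ positive and so small
that
\[
  \phi_m=\varepsilon_m\chi_m\sum\nolimits_{s\in S}g_{m,s}\otimes
  h_{m,s}
\]
has $\mathcal C^m$-norm at most $2^{-m}$ for all $\delta\le1$. Only
then fix $\delta=\delta_m\le\varepsilon_m^3$, so small that
$\chi_m=1$ on $Z_m$. Let $Z$ be the closure of $\bigcup_mZ_m$. With
$\nu=\nu_0\,dy$, put $\phi=\nu_0^{-1/2}\sum_m\phi_m\in\Ci_0(C)$. Then
$X=\sum_{m,s}\varepsilon_m^2\chi_m^2g_{m,s}^2$ vanishes on $Z$.

Fix $n$ and let $m\to\infty$ with $n_m=n$. Denote by $f_{i,j}$ the
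Taylor coefficient of $x_1^ix_2^j$ in $f$ at $q_m$. For
$(i,j)\in\Delta_m$ the whole lattice rectangle below $(i,j)$ lies in
$\Delta_m$. So for $f\in I_Z$ the corresponding finite difference
vanishes, and $f_{i,j}=O(\delta_m)$. Consider the $n\times n$
matrices
\[
  Q_m(f)_{st}=(1+\delta_{st})\,f_{s+t,\,2d-s-t},\qquad s,t\in S,
\]
where $\delta_{st}$ is the Kronecker symbol. A sum of two elements of
$S$ determines its summands. Hence for $f,g\in I_Z$,
\[
  Q_m(fg)_{st}=f_{s,d-s}\,g_{t,d-t}+f_{t,d-t}\,g_{s,d-s}+O(\delta_m),
\]
which is a matrix of rank at most two up to $O(\delta_m)$. For the
same reason $Q_m(X)=2\varepsilon_m^2\cdot\mathbf 1_n$. Suppose that
$X$ were a sum of $N$ products of pairs of elements of $I_Z$. Since
$\delta_m/\varepsilon_m^2\to0$, the matrix $\mathbf 1_n$ would be a
limit of matrices of rank at most $2N$. This is false for $n>2N$. So
$X\notin I_Z^2$.

There is therefore a linear functional $\ell$ on $\Ci(U)$, real on
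real functions, which vanishes on $I_Z^2$ and has $\ell(X)=-1$. Let
$\omega_0$ be a finite positive measure with support $Z$. By
\cite{BW2}, for a Hermitian star product every positive functional on
the smooth functions is the classical limit of a positive functional
$\omega'$ of the deformed algebra. We apply this to $\omega_0$.
Replacing $\omega'$ by $f\mapsto\omega'(\chi\sr f\sr\chi)$, with a
real $\chi\in\Ci_0(U)$ equal to $1$ on $Z$, we may assume that
$\omega'(f)$ depends only on $f|_U$. For $t\in\RR$ put
\[
  \omega_t(f)=\omega'(f)+\lambda\Bigl(\int_Uf\,dx+t\,\ell(f|_U)\Bigr).
\]

Each $\omega_t$ is positive. Indeed, if $f|_U=0$ then $\omega_t(\cc
f\sr f)=0$. Otherwise let $\lambda^rf_r$ be the lowest term of
$f|_U$. If $f_r\notin I_Z$, the lowest term of $\omega_t(\cc f\sr f)$
is $\lambda^{2r}\omega_0(|f_r|^2)>0$. If $f_r\in I_Z$, then
$\ell(|f_r|^2)=0$. So the second summand has lowest term
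$\lambda^{2r+1}\int_U|f_r|^2dx>0$, while the first summand is
non-negative.

Finally, $\SP{\phi,\phi}=X+O(\lambda)$ and $\omega_0(X)=0$. Hence
$\omega_t(\SP{\phi,\phi})=\lambda(c-t)+O(\lambda^2)$ with $c\in\RR$
independent of $t$. Take $t>c$. In the induced module, the tensor
product of $\phi$ with the cyclic vector has negative square.
\end{proof}

\begin{remark}
Theorem~\ref{thm:nonpos} applies to every reduction considered in
\cite{GW} with $\dim G\ge1$ and $\dim\Mr\ge2$. It is consistent with
the complete positivity proved there, but shows that induction does
not preserve arbitrary pre-Hilbert modules. The third part of
Theorem~\ref{thm:imprim} is the statement that holds. We do not
decide whether algebraic positivity holds for $\dim\Mr=1$, where the
reduced Poisson bracket vanishes.
\end{remark}

\appendix
\section{Divergences along the fibers}\label{app}

The following fact is a version of Haefliger's description of the
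kernel of integration along the leaves \cite{Ha}. We include the
proof because of the support condition.

\begin{lemma}\label{lem:div}
Let $\pi$ have connected fibers. If $\rho\in\Ccf(C)$ and
$\int_\pi\rho\,\nu=0$, then $\rho=\dv Y$ for a complex vertical
vector field $Y$ on whose support $\pi$ is proper.
\end{lemma}
\begin{proof}
By a locally finite partition of unity on $\Mr$, it suffices to treat
$\rho\,\pi^*u$, for $u$ supported in a small neighbourhood $U'$ of a
given point $b$, and to find $Y$ with compact support over $\supp u$.
Call two functions congruent if they differ by the divergence of such
a field. In a box, compactly supported functions over $\supp u$ with
equal fiber integrals are congruent, by the compactly supported
Poincar\'e lemma with parameters.

Cover $\supp\rho\cap\pi^{-1}(b)$ by finitely many boxes meeting
$\pi^{-1}(b)$. As the fiber is connected, we can add finitely many
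more so that each box is joined to the first by a chain whose
successive overlaps meet $\pi^{-1}(b)$. For $U'$ small, the boxes
cover $\supp\rho\cap\pi^{-1}(U')$, and each of these overlaps
contains a box over $U'$. Split $\rho\,\pi^*u$ by a partition of
unity and move each piece along its chain, keeping its fiber
integral. The result is a congruent function in the first box with
zero fiber integral, and this is congruent to $0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} Y. Ait Mohamed, M. Mayrand, \emph{Integration and
quantization of 1-shifted coisotropics}, arXiv:2610.10151.

\bibitem{BFFLS} F. Bayen, M. Flato, C. Fr{\o}nsdal, A. Lichnerowicz,
D. Sternheimer, \emph{Deformation theory and quantization}, Ann.
Phys. 111 (1978), 61--151.

\bibitem{Bo} M. Bordemann, \emph{(Bi)modules, morphismes et
r\'eduction des star-produits: le cas symplectique, feuilletages et
obstructions}, arXiv:math/0403334.

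\bibitem{BHW} M. Bordemann, H.-C. Herbig, S. Waldmann, \emph{BRST
cohomology and phase space reduction in deformation quantization},
Commun. Math. Phys. 210 (2000), 107--144.

\bibitem{BNWW} M. Bordemann, N. Neumaier, S. Waldmann, S. Weiss,
\emph{Deformation quantization of surjective submersions and
principal fibre bundles}, arXiv:0711.2965.

\bibitem{BW1} H. Bursztyn, S. Waldmann, \emph{Completely positive
inner products and strong Morita equivalence}, Pacific J. Math. 222
(2005), 201--236.

\bibitem{BW2} H. Bursztyn, S. Waldmann, \emph{Hermitian star products
are completely positive deformations}, Lett. Math. Phys. 72 (2005),
143--152.

\bibitem{CF} A. S. Cattaneo, G. Felder, \emph{Relative formality
theorem and quantisation of coisotropic submanifolds}, Adv. Math. 208
(2007), 521--548.

\bibitem{EKW} C. Esposito, A. Kraft, S. Waldmann, \emph{BRST
reduction of quantum algebras with $^*$-involutions},
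arXiv:1910.06651.

\bibitem{GG} W. L. Gan, V. Ginzburg, \emph{Almost-commuting variety,
D-modules, and Cherednik algebras}, arXiv:math/0409262.

\bibitem{GW} S. Gutt, S. Waldmann, \emph{Involutions and
representations for reduced quantum algebras}, Adv. Math. 224 (2010),
2583--2644; arXiv:0911.1649.

\bibitem{Ha} A. Haefliger, \emph{Some remarks on foliations with
minimal leaves}, J. Differential Geom. 15 (1980), 269--284.

\bibitem{La} N. P. Landsman, \emph{Rieffel induction as generalized
quantum Marsden-Weinstein reduction}, arXiv:hep-th/9305088.

\bibitem{No} K. Nomizu, \emph{On the cohomology of compact
homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954),
531--538.

\bibitem{Ri} M. A. Rieffel, \emph{Induced representations of
$C^*$-algebras}, Adv. Math. 13 (1974), 176--257.

\bibitem{SS} P. Schmitt, M. Sch\"otz, \emph{Symmetry reduction of
states I}, arXiv:2107.04900.

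\end{thebibliography}
\end{document}
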